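\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\mi{{\mathrm i}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\mH{{\mathbb H}}
\def\mN{{\mathbb N}}
\def\mR{{\mathbb R}}
\def\mS{{\mathbb S}}
\def\mW{{\mathbb W}}
\def\mX{{\mathbb X}}
\def\mY{{\mathbb Y}}
\def\sA{{\mathscr A}}
\def\sD{{\mathscr D}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[A short proof of $L^p$-solvability]{A short proof of the $L^p$-solvability of nonlocal parabolic equations with rough space dependent kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

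\begin{abstract}
We derive X. Zhang's $L^p$-solvability theorem for nonlocal parabolic equations with Dini coefficients and possibly singular L\'evy measures from textbook facts, using one singular integral and one norm of logarithmically lower order.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem in $L^p$ for the operator
\begin{align}\label{op}
\cL^{a\nu}g(x):=\int_{\mR^d}\cJ_yg(x)\,a(x,y)\,\nu(\dif y),\qquad
\cJ_yg:=g(\cdot+y)-g-y^{(\alpha)}\cdot\nabla g.
\end{align}
Here $\alpha\in(0,2)$, $y^{(\alpha)}:=(1_{\alpha>1}+1_{\alpha=1}1_{|y|\leq1})y$, and $\nu$ lies between two $\alpha$-stable L\'evy measures, which may be singular and non-symmetric. Zhang \cite[Theorem 4.3]{Zh2} proved unique solvability with maximal regularity under Dini conditions that involve $a$ only at and near $y=0$. We give a simpler proof of this result, which is Theorem \ref{main} below.

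Operators that do not depend on $x$ are treated by Zhang \cite{Zh1} with sharp functions, by Mikulevi\v{c}ius--Phonsom \cite{MP} with H\"ormander's condition, and by Dong--Ryu \cite{DR} with a level set argument. For $\nu(\dif y)=|y|^{-d-\alpha}\dif y$, Dong--Jung--Kim \cite{DJK1} and, in the elliptic case, Ryu \cite{Ry} allow $a$ to be measurable in $y$, provided it is H\"older, respectively Dini, continuous in $x$ uniformly in $y$. See also \cite{JSS} for more general measures, and \cite{DJK2}, where Littlewood--Paley theory is applied to square-Dini coefficients. In Zhang's theorem $a(\cdot,y)$ may be discontinuous for every $y\neq0$, and we know of no proof of it other than the original one.

That proof imports four results from \cite{Zh1}, among them maximal regularity for $\cL^\nu$ and the description of its domain. It then uses Poisson random measures, mollifies the equation, and establishes three successive a priori estimates, each with its own interpolation and Gronwall arguments. We use no result of \cite{Zh1,Zh2}. The simplification has two sources.

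First, every lower order error is bounded by the single norm
\begin{align}\label{err}
[g]_\beta:=\sum_{j\geq0}\frac{2^{j\beta}}{1+j}\,\|\Delta_jg\|_p ,
\end{align}
where $\Delta_j$ are the Littlewood--Paley blocks. This applies to the whole $y$-dependence of $a$, to the commutators with cutoffs and with derivatives, and to the drift when $\alpha>1$. Each bound needs only Taylor's formula on one block. The factor $1/(1+j)$ is enough to make $[g]_\beta$ negligible against the norm of $\mH^{\beta,p}$, so all these errors are absorbed together at the end. Second, the constant coefficient theory reduces to three $L^1$-bounds on one kernel, and these follow from the time $t=1$ by scaling. Time dependence is removed by a change of variables, so no stochastic calculus is needed.

Several ideas are borrowed. The use of H\"ormander's condition with rescaled L\'evy measures is that of \cite{MP}. The splitting of the heat kernel into small and large jumps, and the passage from the parabolic to the elliptic estimate, appear in \cite{Zh1}. Freezing coefficients with the translates of one cutoff, followed by the method of continuity, is classical (cf. \cite{Kr}) and is also the frame of \cite{Zh2}.

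Section 2 fixes the spaces and states the textbook results that we quote. Section 3 contains the operator bounds, and Section 4 the proof of the theorem.

\textsc{Convention:} The numbers $\alpha\in(0,2)$ and $p\in(1,\infty)$ are fixed. The letters $c,C$ stand for positive constants that may change from line to line.

\section{Preliminaries}

For a bounded Borel function $a$ on $\mR^d\times\mR^d$ and $r>0$, put
$$
\omega^{(0)}_a(r):=\sup_{x}\sup_{|y|\leq r}|a(x,y)-a(x,0)|,\qquad
\omega^{(1)}_a(r):=\sup_{|x-x'|\leq r}|a(x,0)-a(x',0)|,
$$
$$
\|a\|_{\sA_1}:=\sup|a|+\int_0^1\big(\omega^{(0)}_a(r)+\omega^{(1)}_a(r)\big)\frac{\dif r}{r}.
$$
Both moduli are nondecreasing and at most $2\sup|a|$. Integrating over $(r,1)$ when $r<1$ gives
\begin{align}\label{log}
\omega^{(i)}_a(r)\leq2\|a\|_{\sA_1}\,\ell(r),\qquad \ell(r):=\frac1{1+\log^+(1/r)},\qquad i=0,1 .
\end{align}
This is the only consequence of the Dini conditions that we use.

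Let $\mH^{\beta,p}$, $\beta\geq0$, be the Bessel potential space, with norm $\|g\|_{\beta,p}\asymp\|g\|_p+\|(-\Delta)^{\beta/2}g\|_p$. For integer $\beta$ it is the usual Sobolev space. As in \cite{Zh2}, $\mW^{\beta,p}$ is the Besov space $B^\beta_{p,p}$. Let $g=\sum_{j\geq0}\Delta_jg$ be the inhomogeneous Littlewood--Paley decomposition. We have $\|\Delta_jg\|_p\leq C\|g\|_p$ and, with $q:=p\vee2$,
\begin{align}\label{LP}
\|\nabla^n\Delta_jg\|_p\leq C_n2^{jn}\|\Delta_jg\|_p,\qquad
\Big(\sum_{j\geq0}2^{j\beta q}\|\Delta_jg\|_p^q\Big)^{1/q}\leq C\|g\|_{\beta,p}.
\end{align}
These are Bernstein's inequality and the embedding $\mH^{\beta,p}\subset B^\beta_{p,q}$ \cite[Theorem 6.4.4]{BL}.

\begin{lemma}\label{small}
For $0\leq\beta'<\beta$ and $\eps>0$, the norm \eqref{err} satisfies
$$
\sum_{j\geq0}2^{j\beta'}\|\Delta_jg\|_p\leq C[g]_\beta,\qquad
[g]_\beta\leq\eps\|g\|_{\beta,p}+C_\eps\|g\|_p .
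$$
\end{lemma}
\begin{proof}
The first inequality holds term by term. By H\"older's inequality and \eqref{LP},
$$
[g]_\beta\leq C_N\|g\|_p+C\Big(\sum_{j>N}(1+j)^{-q'}\Big)^{1/q'}\|g\|_{\beta,p}.
$$
Since $q'=q/(q-1)>1$, it remains to take $N$ large.
\end{proof}

For $T>0$ let $\mY^{\beta,p}_T:=L^p(0,T;\mH^{\beta,p})$. For $k\in\mN_0$ let
$\mX^{k+\alpha,p}_T:=\mY^{k+\alpha,p}_T\cap W^{1,p}(0,T;\mH^{k,p})$, with norm (see Remark \ref{compare})
$$
\|u\|_{\mX^{k+\alpha,p}_T}:=\sup_{t\leq T}\|u(t)\|_{k,p}+\|u\|_{\mY^{k+\alpha,p}_T}+\|\p_tu\|_{\mY^{k,p}_T}.
$$
We omit $T$ when $T=1$. Let $\sD_T$ consist of the maps $u:[0,T]\to\cS(\mR^d)$ that vanish at $0$ and are Lipschitz in every Schwartz seminorm. By mollification and truncation, $\sD_T$ is dense in $\{u\in\mX^{k+\alpha,p}_T:u(0)=0\}$. The trace method of real interpolation \cite[Section 3.12 and Theorem 6.2.4]{BL} gives, for each $\varphi\in\mW^{k+\alpha-\alpha/p,p}=(\mH^{k,p},\mH^{k+\alpha,p})_{1-1/p,p}$, a function $U$ with
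\begin{align}\label{trace}
U(0)=\varphi,\qquad\|U\|_{\mX^{k+\alpha,p}}\leq C\|\varphi\|_{\mW^{k+\alpha-\alpha/p,p}}.
\end{align}

Finally, we quote the Calder\'on--Zygmund theorem for the cylinders $Q_r:=\{|t|<r^\alpha,\ |x|<r\}$. See \cite[Chapter I, \S5, Theorem 3]{St}; the range $p>2$ follows by duality.

\begin{theorem}\label{CZ}
Let $\cK$ be a translation invariant operator on $L^2(\mR^{1+d})$ of norm at most $M$, and let $K\in L^1_{\rm loc}(\mR^{1+d}\setminus\{0\})$. Suppose that $\cK f=K*f$ a.e. off the support of $f$ for every compactly supported $f\in L^2$, and that
\begin{align}\label{Hor}
\int_{Q_{2r}^c}|K(t-s,x-y)-K(t,x)|\,\dif t\,\dif x\leq M,\qquad r>0,\ (s,y)\in Q_r .
\end{align}
Then $\|\cK f\|_p\leq C(d,\alpha,p)M\|f\|_p$ for all $f\in L^2\cap L^p$.
\end{theorem}

\section{$L^p$-bounds for nonlocal operators}

An $\alpha$-stable L\'evy measure has the form $r^{-1-\alpha}\dif r\,\Sigma(\dif\theta)$ in polar coordinates, with $\Sigma$ a finite measure on $\mS^{d-1}$. It is nondegenerate if $\int|\xi\cdot\theta|^\alpha\Sigma(\dif\theta)>0$ for all $\xi\neq0$. Given $\nu$, we call a bounded Borel function $m(x,y)$ \emph{centred} if
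$$
1_{\alpha=1}\int_{r<|y|\leq R}y\,m(x,y)\,\nu(\dif y)=0,\qquad x\in\mR^d,\ 0<r<R<\infty .
$$
Open or closed annuli give the same notion. The standing hypothesis is:

\medskip
\noindent{\bf (H$^{(\alpha)}_\nu$)} There are $\alpha$-stable L\'evy measures with $\nu^{(\alpha)}_1\leq\nu\leq\nu^{(\alpha)}_2$, the measure $\nu^{(\alpha)}_1$ is nondegenerate, and the function $1$ is centred.
\medskip

\noindent Constants depend on $\nu$ only through the two bounding measures.

For $\rho>0$ let $\cJ^\rho_yg:=g(\cdot+y)-g-\rho\,(y/\rho)^{(\alpha)}\cdot\nabla g$. This differs from $\cJ_yg$ only when $\alpha=1$, and it may replace $\cJ_yg$ in $\cL^{m\nu}g$ whenever $m$ is centred. Taylor's formula for $|y|\leq\rho$ and the triangle inequality for $|y|>\rho$ give
\begin{align}\label{Tay}
\|\cJ^\rho_yg\|_p\leq Ch(|y|/\rho)\sum_{n\leq2}\rho^n\|\nabla^ng\|_p,\qquad
h(r):=\begin{cases}r\wedge1,&\alpha<1,\\ r^2\wedge1,&\alpha=1,\\ r^2\wedge r,&\alpha>1.\end{cases}
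\end{align}
Hence, if $m$ is centred and $|m(x,y)|\leq\omega(|y|)$, Minkowski's inequality and $\nu\leq\nu_2^{(\alpha)}$ yield
\begin{align}\label{basic}
\|\cL^{m\nu}g\|_p\leq C\rho^{-\alpha}\Big(\int_0^\infty\frac{h(r)\,\omega(\rho r)}{r^{1+\alpha}}\,\dif r\Big)\sum_{n\leq2}\rho^n\|\nabla^ng\|_p .
\end{align}
The same holds in the supremum norm.

\begin{lemma}\label{lower}
Let $g\in\cS(\mR^d)$ and let $m$ be centred.

{\rm(i)} If $|m|\leq1$, then $\|\cL^{m\nu}g\|_p\leq C\sum_j2^{j\alpha}\|\Delta_jg\|_p$.

{\rm(ii)} If $|m(x,y)|\leq\ell(|y|)$, then $\|\cL^{m\nu}g\|_p\leq C[g]_\alpha$.

{\rm(iii)} For $\zeta\in C^\infty_0(\mR^d)$ put $\zeta_z:=\zeta(\cdot-z)$ and $\Gamma_zg:=\cL^\nu(\zeta_zg)-\zeta_z\cL^\nu g$. Then
$$
\|\Gamma_zg(x)\|_{L^p(\dif x\dif z)}\leq C_\zeta[g]_\alpha .
$$
\end{lemma}
\begin{proof}
For (i) and (ii), apply \eqref{basic} to $\Delta_jg$ with $\rho=2^{-j}$, use Bernstein's inequality, and sum over $j$. In (ii) the factor $1/(1+j)$ comes from
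$$
\ell(2^{-j}r)\leq\ell(2^{-j})(1+\log^+r),\qquad\int_0^\infty h(r)(1+\log^+r)\,r^{-1-\alpha}\dif r<\infty .
$$
For (iii), write $D_yg:=g(\cdot+y)-g$. Then
$\Gamma_zg=g\,\cL^\nu\zeta_z+\int D_yg\,D_y\zeta_z\,\nu(\dif y)$. For any two functions $F,H\in L^p$,
\begin{align}\label{prod}
\|F(x)H(x-z)\|_{L^p(\dif x\dif z)}=\|F\|_p\|H\|_p .
\end{align}
So the norm in (iii) is at most $\|g\|_p\|\cL^\nu\zeta\|_p+\int\|D_yg\|_p\|D_y\zeta\|_p\,\nu(\dif y)$. Here $\|D_y\zeta\|_p\leq C_\zeta(1\wedge|y|)$, while Lemma \ref{small} gives $\|g\|_p\leq C[g]_\alpha$ and
$$
\|D_yg\|_p\leq C\sum_j(1\wedge2^j|y|)^{\alpha/2}\|\Delta_jg\|_p\leq C(1\wedge|y|)^{\alpha/2}[g]_\alpha .
$$
The integral converges because $1+\alpha/2>\alpha$.
\end{proof}

We turn to the principal part. With $\hat g(\xi)=\int e^{-\mi\xi\cdot x}g(x)\dif x$, the operator $-\cL^\nu$ has the symbol
$\psi_\nu(\xi):=\int(1-e^{\mi\xi\cdot y}+\mi\xi\cdot y^{(\alpha)})\nu(\dif y)$, and
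\begin{align}\label{symb}
c|\xi|^\alpha\leq\operatorname{Re}\psi_\nu(\xi)\leq|\psi_\nu(\xi)|\leq C|\xi|^\alpha .
\end{align}
Indeed, $\int(1-\cos\xi\cdot y)\nu_1^{(\alpha)}(\dif y)$ is continuous, $\alpha$-homogeneous and positive for $\xi\neq0$. The upper bound is \eqref{basic} in the supremum norm for $g=e^{\mi\xi\cdot x}$ and $\rho=1/|\xi|$. Define the heat kernel $G^\nu_t$ by $\widehat{G^\nu_t}=e^{-t\psi_\nu}$.

\begin{lemma}\label{kernel}
Let $\mu$ and $\nu$ both satisfy the standing hypothesis, and put $K_t:=\cL^\mu G^\nu_t$. For all $t,r>0$ we have $\|G^\nu_t\|_1\leq C$, $\|K_t\|_1\leq C/t$, and
\begin{align}\label{three}
\int_{|x|\geq r}|K_t|\,\dif x\leq Ct^{-1/2}r^{-\alpha/2},\qquad
\|\nabla K_t\|_1\leq Ct^{-1-1/\alpha},\qquad\|\p_tK_t\|_1\leq Ct^{-2}.
\end{align}
\end{lemma}
\begin{proof}
Let $w(x):=(1+|x|)^{\alpha/2}$ and $N_n(g):=\sum_{i\leq n}\|w\nabla^ig\|_1$. Since $w(x+y)\leq w(x)w(y)$, the proof of \eqref{Tay} gives $N_0(\cJ_yg)\leq C(h(|y|)+1_{|y|>1}w(y))N_2(g)$. The right side is integrable for $\mu$ and $\nu$, so
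\begin{align}\label{wt}
N_n(\cL^\mu g)+N_n(\cL^\nu g)\leq C_nN_{n+2}(g).
\end{align}

Split $\psi_\nu=\psi_0+\psi_\infty$, where $\psi_\infty(\xi):=\int_{|y|>1}(1-e^{\mi\xi\cdot y})\nu(\dif y)$. The function $\psi_0$ is smooth, $|\nabla^n\psi_0|\leq C_n(1+|\xi|)^2$, and $\operatorname{Re}\psi_0\geq c|\xi|^\alpha-C$. Thus $e^{-\psi_0}=\hat\phi$ with $\phi$ in a fixed bounded subset of $\cS(\mR^d)$. Next, $e^{-\psi_\infty}$ is the Fourier transform of the measure $\pi:=e^{-\sigma(\mR^d)}\sum_{n\geq0}\sigma^{*n}/n!$, where $\sigma$ is the reflection of $1_{|y|>1}\nu$. Therefore $G^\nu_1=\phi*\pi$ and
\begin{align}\label{G1}
N_n(G^\nu_1)\leq N_n(\phi)\int w\,\dif\pi\leq N_n(\phi)\exp\Big(\int w\,\dif\sigma\Big)\leq C_n .
\end{align}

Now let $\rho:=t^{1/\alpha}$ and $\nu_\rho(B):=\rho^\alpha\nu(\rho B)$. This measure satisfies the standing hypothesis with the same bounding measures as $\nu$. Since $1$ is centred, $t\psi_\nu(\xi)=\psi_{\nu_\rho}(\rho\xi)$. The same is true of $\mu$. Comparing Fourier transforms, we find that $G^\nu_t$, $tK_t$ and $t^2\p_tK_t$ are the dilates $\rho^{-d}F(\cdot/\rho)$ of
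$$
F=G_1^{\nu_\rho},\qquad F=\cL^{\mu_\rho}G_1^{\nu_\rho},\qquad F=\cL^{\mu_\rho}\cL^{\nu_\rho}G_1^{\nu_\rho},
$$
respectively. By \eqref{wt} and \eqref{G1}, $N_1(F)\leq C$ in each case, uniformly in $\rho$. In particular $\int_{|x|\geq r/\rho}|F|\,\dif x\leq C(\rho/r)^{\alpha/2}$, and all the bounds follow.
\end{proof}

\begin{theorem}\label{const}
Let $\mu,\nu$ be as in Lemma \ref{kernel}. Let $\lambda:[0,T]\to[a_0,a_1]\subset(0,\infty)$ and $\vartheta:[0,T]\to\mR^d$ be bounded and measurable. Then
\begin{align}\label{MR}
\|\cL^\mu v\|_{\mY^{0,p}_T}\leq C\|\p_tv-\lambda\cL^\nu v-\vartheta\cdot\nabla v\|_{\mY^{0,p}_T},\qquad v\in\sD_T,
\end{align}
where $C$ depends only on $d,\alpha,p,a_0,a_1$ and the bounding measures. Moreover,
\begin{align}\label{dom}
c\|g\|_{\alpha,p}\leq\|\cL^\nu g\|_p+\|g\|_p\leq C\|g\|_{\alpha,p},\qquad g\in\cS(\mR^d).
\end{align}
\end{theorem}
\begin{proof}
Put $\tau(t):=\int_0^t\lambda$ and $\Theta(t):=\int_0^t\vartheta$, and define $\tilde v\in\sD_{\tau(T)}$ by $\tilde v(\tau(t),x):=v(t,x-\Theta(t))$. Then
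$$
\lambda(t)(\p_\tau\tilde v-\cL^\nu\tilde v)(\tau(t),x)=(\p_tv-\lambda\cL^\nu v-\vartheta\cdot\nabla v)(t,x-\Theta(t)).
$$
As $a_0\leq\tau'\leq a_1$, we may assume that $\lambda=1$ and $\vartheta=0$.

Let $K(t,x):=1_{t>0}K_t(x)$. It is smooth for $t>0$ by \eqref{symb}, and locally integrable off the origin by Lemma \ref{kernel}. For $\xi\neq0$,
$$
\int_0^\infty|\hat K_t(\xi)|\,\dif t=\frac{|\psi_\mu(\xi)|}{\operatorname{Re}\psi_\nu(\xi)}\leq C .
$$
By Plancherel's theorem, convolution with the integrable kernel $1_{\eps<t<1/\eps}K$ therefore converges strongly on $L^2(\mR^{1+d})$, as $\eps\to0$, to an operator $\cK$ of norm at most $C$. For compactly supported $f$, the limit is $K*f$ off the support of $f$.

We check \eqref{Hor}. The integrand vanishes for $t\leq-(2r)^\alpha$. On the part of $Q_{2r}^c$ where $|t|<(2r)^\alpha$, we have $|x|,|x-y|\geq r$ and $t,t-s<5r^\alpha$, and we bound the two terms separately. For $t\geq(2r)^\alpha$ we integrate the derivative of $K$ along the segment from $(t,x)$ to $(t-s,x-y)$. By \eqref{three}, the integral in \eqref{Hor} is at most
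$$
C\int_0^{5r^\alpha}t^{-1/2}r^{-\alpha/2}\,\dif t
+C\int_{(2^\alpha-1)r^\alpha}^\infty\big(r\,t^{-1-1/\alpha}+r^\alpha t^{-2}\big)\dif t\leq C .
$$
So Theorem \ref{CZ} applies to $\cK$.

Given $v\in\sD_T$, let $f:=1_{(0,T)}(\p_tv-\cL^\nu v)\in L^2\cap L^p$. For $t\leq T$ we have $\hat v(t)=\int_0^te^{-(t-s)\psi_\nu}\hat f(s)\,\dif s$. Hence $\cL^\mu v=\cK f$ on $(0,T)$, which proves \eqref{MR}.

The choice $T=1$, $v(t)=tg$ gives $\|\cL^\mu g\|_p\leq C(\|g\|_p+\|\cL^\nu g\|_p)$. Either of the two operators may be taken to be $-(-\Delta)^{\alpha/2}$, and \eqref{dom} follows.
\end{proof}

\section{The linear nonlocal parabolic equation}

Fix $\nu$ satisfying {\bf (H$^{(\alpha)}_\nu$)}. Let $a(t,x,y)\in\mR$ and $b(t,x)\in\mR^d$ be Borel functions, $t\in[0,1]$, and set $b^{(\alpha)}:=1_{\alpha\geq1}b$. We study the problem
\begin{align}\label{eq}
\p_tu=A(t)u+f,\quad u(0)=\varphi,\qquad A(t):=\cL^{a(t)\nu}+b^{(\alpha)}(t)\cdot\nabla,
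\end{align}
and write $P:=\p_t-A(t)$. For vector valued $u$ the components decouple, so we take $u$ scalar. The assumptions are those of \cite{Zh2}, with $k\in\mN_0$.

\medskip
\noindent{\bf (H$^a_\nu$)} Each $a(t)$ is centred, $\sup_t\|a(t)\|_{\sA_1}<\infty$, and $0<a_0\leq a(t,x,0)\leq a_1$.

\smallskip
\noindent{\bf (H$^b$)} The function $b$ is bounded. If $\alpha=1$, then $|b(t,x)-b(t,x')|\leq\omega_b(|x-x'|)$ for an increasing function $\omega_b$ with $\omega_b(0+)=0$. If $\alpha\neq1$, we set $\omega_b:=0$.

\smallskip
\noindent{\bf (H$_k$)} $|\nabla_x^ja|+|\nabla^j_xb|\leq C_j$ for $j=0,\dots,k$.
\medskip

Put $\bar a(t,x):=a(t,x,0)$ and $R(t):=\cL^{(a(t)-\bar a(t))\nu}$. By \eqref{log} and Lemma \ref{lower}(ii), for $g\in\cS(\mR^d)$,
\begin{align}\label{split}
A(t)=\bar a\cL^\nu+b^{(\alpha)}\cdot\nabla+R(t),\qquad\|R(t)g\|_p\leq C[g]_\alpha .
\end{align}
With \eqref{dom} and Lemma \ref{small}, this gives
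\begin{align}\label{bdd}
\|A(t)g\|_p\leq C\|g\|_{\alpha,p}.
\end{align}
Let $\gamma$ be a multi-index with $|\gamma|\leq k$. By Leibniz's rule, $\p^\gamma A(t)g-A(t)\p^\gamma g$ is a linear combination of the terms
$$
\cL^{(\p_x^\eta a)\nu}\p^{\gamma-\eta}g+\p^\eta b^{(\alpha)}\cdot\nabla\p^{\gamma-\eta}g,\qquad0\neq\eta\leq\gamma .
$$
Differentiating the centring condition shows that $\p^\eta_xa$ is centred. The drift is present only if $\alpha\geq1$. So Lemma \ref{lower}(i), Bernstein's inequality and Lemma \ref{small} give
\begin{align}\label{Leib}
\|\p^\gamma A(t)g-A(t)\p^\gamma g\|_p\leq C\sum_j2^{j(k+\alpha-1)}\|\Delta_jg\|_p\leq C[g]_{k+\alpha}.
\end{align}
By \eqref{bdd} and \eqref{Leib}, $A(t)$ extends from $\cS(\mR^d)$ to a bounded operator $\mH^{k+\alpha,p}\to\mH^{k,p}$, uniformly in $t$. This extension is the one meant in \eqref{eq}. In particular, $P:\mX^{k+\alpha,p}_T\to\mY^{k,p}_T$ is bounded.

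\begin{lemma}\label{freeze}
Under {\bf (H$^a_\nu$)} and {\bf (H$^b$)} there is a constant $C$ such that, for all $T\leq1$ and $u\in\sD_T$,
$$
\|u\|_{\mX^{\alpha,p}_T}\leq C\|Pu\|_{\mY^{0,p}_T}+C\big\|[u]_\alpha\big\|_{L^p(0,T)} .
$$
\end{lemma}
\begin{proof}
Write $b$ for $b^{(\alpha)}$ and $E:=\|[u]_\alpha\|_{L^p(0,T)}$. Take a smooth $\zeta$ supported in $\{|x|<\delta\}$ with $\|\zeta\|_p=1$. For $z\in\mR^d$ let
$$
\bar a_z(t):=\bar a(t,z),\qquad b_z(t):=b(t,z),\qquad P_z:=\p_t-\bar a_z\cL^\nu-b_z\cdot\nabla .
$$
In the notation of Lemma \ref{lower}(iii), \eqref{split} gives the identity
$$
P_z(\zeta_zu)=\zeta_z\big\{Pu+(\bar a-\bar a_z)\cL^\nu u+(b-b_z)\cdot\nabla u+Ru\big\}-\bar a_z\Gamma_zu-u\,b_z\cdot\nabla\zeta_z .
$$
We estimate it in the norm $\|\cdot\|_*$ of $L^p(\dif t\,\dif x\,\dif z)$, using \eqref{prod}. On the support of $\zeta_z$ we have $|\bar a-\bar a_z|\leq C\ell(\delta)$ by \eqref{log}, and $|b-b_z|\leq\omega_b(\delta)$ if $\alpha=1$. If $\alpha>1$, we use instead that $b$ is bounded and $\|\nabla u\|_p\leq C[u]_\alpha$. The last three terms are at most $C_\delta E$, by \eqref{split}, Lemma \ref{lower}(iii) and $\|u\|_p\leq C[u]_\alpha$. Thus
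$$
\|P_z(\zeta_zu)\|_*\leq\|Pu\|_{\mY^{0,p}_T}+C\big(\ell(\delta)+\omega_b(\delta)\big)\|u\|_{\mY^{\alpha,p}_T}+C_\delta E .
$$
On the other hand, \eqref{dom}, \eqref{prod}, Lemma \ref{lower}(iii), and \eqref{MR} for each $z$ yield
$$
\|u\|_{\mY^{\alpha,p}_T}\leq C\|\zeta_z\cL^\nu u\|_*+CE
\leq C\|\cL^\nu(\zeta_zu)\|_*+C_\delta E\leq C\|P_z(\zeta_zu)\|_*+C_\delta E .
$$
The constants $C$ do not depend on $\delta$. Fixing $\delta$ small, we obtain the required bound for $\|u\|_{\mY^{\alpha,p}_T}$. The bound for $\p_tu=Pu+Au$ follows from \eqref{bdd}, and $\sup_{t\leq T}\|u(t)\|_p\leq\|\p_tu\|_{\mY^{0,p}_T}$ because $u(0)=0$.
\end{proof}

We can now prove Zhang's theorem.

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$, $p\in(1,\infty)$ and $k\in\mN_0$, and assume {\bf (H$^{(\alpha)}_\nu$)}, {\bf (H$^a_\nu$)}, {\bf (H$^b$)} and {\bf (H$_k$)}. For every $\varphi\in\mW^{k+\alpha-\alpha/p,p}$ and $f\in\mY^{k,p}$, problem \eqref{eq} has exactly one solution $u\in\mX^{k+\alpha,p}$, and
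\begin{align}\label{final}
\|u\|_{\mX^{k+\alpha,p}_T}\leq C\Big(\|\varphi\|_{\mW^{k+\alpha-\alpha/p,p}}+\|f\|_{\mY^{k,p}_T}\Big),\qquad T\leq1 .
\end{align}
The constant depends only on $d,p,\alpha,\nu^{(\alpha)}_1,\nu^{(\alpha)}_2,a_0,a_1$, $\sup_t\|a(t)\|_{\sA_1}$, $\|b\|_\infty$, $\omega_b$ and, if $k\geq1$, on $k,C_1,\dots,C_k$.
\end{theorem}
\begin{proof}
(Step 1) Let $u\in\sD_1$ and $T\leq 1$. Apply Lemma \ref{freeze} to $\p^\gamma u$ for all $|\gamma|\leq k$. By \eqref{Leib} and $[\p^\gamma u]_\alpha\leq C[u]_{k+\alpha}$,
$$
\|u\|_{\mX^{k+\alpha,p}_T}\leq C\|Pu\|_{\mY^{k,p}_T}+C\big\|[u]_{k+\alpha}\big\|_{L^p(0,T)} .
$$
Lemma \ref{small} with a small $\eps$ turns this into
$$
\|u\|^p_{\mX^{k+\alpha,p}_T}\leq C\|Pu\|^p_{\mY^{k,p}_T}+C\int_0^T\|u(t)\|_p^p\,\dif t .
$$
The left side controls $\|u(T)\|^p_p$, so Gronwall's inequality gives
\begin{align}\label{apriori}
\|u\|_{\mX^{k+\alpha,p}_T}\leq C\|Pu\|_{\mY^{k,p}_T},\qquad T\leq1 .
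\end{align}
By density, \eqref{apriori} holds on the Banach space $\mX_\circ:=\{u\in\mX^{k+\alpha,p}:u(0)=0\}$. This proves uniqueness.

(Step 2) For $\theta\in[0,1]$ let $P_\theta:=(1-\theta)(\p_t-\cL^\nu)+\theta P$. Its coefficients $1-\theta+\theta a$ and $\theta b$ satisfy the hypotheses uniformly in $\theta$. So the bounded operators $P_\theta:\mX_\circ\to\mY^{k,p}$ obey \eqref{apriori} with one constant. By the method of continuity \cite[Theorem 5.2]{GT}, $P=P_1$ is onto if $P_0$ is.

The range of $P_0$ is closed by \eqref{apriori}. For $f\in C_0^\infty((0,1)\times\mR^d)$ put $u(t):=\int_0^tG^\nu_{t-s}*f(s)\,\dif s$. Since $\|G^\nu_t\|_1\leq C$, the function $u$ is bounded in every $\mH^{n,p}$. Taking Fourier transforms shows that $\p_tu=\cL^\nu u+f$. Thus $u\in\mX_\circ$ and $P_0u=f$. The range of $P_0$ is therefore also dense, and $P_0$ is onto.

(Step 3) Given $\varphi$ and $f$, take $U$ from \eqref{trace} and solve $Pv=f-PU$ with $v\in\mX_\circ$. Then $u:=U+v$ solves \eqref{eq}, and \eqref{final} follows from \eqref{trace}, \eqref{apriori} and the boundedness of $P$.
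\end{proof}

\begin{remark}\label{compare}\rm
We compare the statement with the one printed in \cite{Zh2}.

(i) The exponent $p=\alpha/(\alpha-1)$, excluded there, is allowed here.

(ii) In \cite{Zh2} the norm of $\mX^{k+\alpha,p}_T$ is written with the index $k+\alpha-1$, instead of $k$, in its first and third terms. For $\alpha=1$ the two norms agree. For $\alpha<1$ ours is stronger, and uniqueness extends to the larger space because \eqref{eq} forces $\p_tu\in\mY^{k,p}$. For $\alpha>1$ the index has to be read as $k$, which is also what the proof in \cite{Zh2} estimates. Otherwise \eqref{final}, applied to $u=n^{-1}\sin(nt)g$ with $n\to\infty$, would give the false inequality $\|g\|_{k+\alpha-1,p}\leq C\|g\|_{k,p}$.

(iii) Step 1 of the proof in \cite{Zh2} uses that $\int_0^\eps\omega^{(0)}_{a(t)}(r)\,\dif r/r\to0$ uniformly in $t$ as $\eps\to0$. This does not follow from {\bf (H$^a_\nu$)}. For example, if $a=1+n^{-1}1_{|y|>e^{-n}}$ for $t\in(\frac1{n+1},\frac1n]$, then $\|a(t)\|_{\sA_1}\leq3$, but the supremum in $t$ of this integral is $1$ for every $\eps\in(0,1)$. Our proof uses only \eqref{log}, so it covers {\bf (H$^a_\nu$)} as stated.
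\end{remark}

\end{document}
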